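\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[Isomorphisms and values of non-local games]
{Isomorphisms, values and homomorphism counts of non-local games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoefer and Todorov proved that non-local games which are isomorphic for a correlation type have the same value and asymptotic value of that type. We prove a converse and weaken the hypothesis. For the local, approximately quantum, quantum commuting and no-signalling types, two games are isomorphic precisely when they have equal values in every context with four players; three players do not suffice. We show that two games are quantum commuting isomorphic precisely when they have the same homomorphism counts from all quadruples of non-crossing partitions. We give corresponding criteria for the local and no-signalling types, and show that the remaining types admit none. The local, quantum commuting and no-signalling values of games with any number of players are determined by a smaller family of counts.
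\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s_intro}

The values of a non-local game record how well non-communicating players can perform when they share a given physical resource. They link quantum information theory to operator algebras, and they are hard to determine: no algorithm can even approximate the quantum value \cite{jnvwy}. It is therefore useful to be able to show that two games have the same value without computing it.

To this end, Hoefer and Todorov \cite{ht} introduced ${\rm t}$-isomorphisms between games $E_1,E_2\subseteq X\times Y\times A\times B$, for each correlation type ${\rm t}\in\{{\rm loc},{\rm q},{\rm qa},{\rm qc},{\rm ns}\}$. Such an isomorphism is a reversible correlation between four parties, one for each of the sets $X,Y,A,B$, which matches winning quadruples with winning ones and losing quadruples with losing ones. Their main theorem on values \cite[Theorem 6.12 (ii)]{ht} states that ${\rm t}$-isomorphic games have equal ${\rm t}$-values and asymptotic ${\rm t}$-values, for every question distribution that is stationary for the isomorphism. This leaves open whether the values characterise isomorphism, whether isomorphism can be read off from the rules, and how much of the hypothesis is needed. We address these three questions.

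A \emph{context} distributes the four coordinates of a game among several players, as questions or as answers, and lets the outcome of the game enter the payoff of an auxiliary game. The original game is one such context. Our main result, Theorem \ref{th_main}, shows that for ${\rm t}\in\{{\rm loc},{\rm qa},{\rm qc},{\rm ns}\}$ the following are equivalent:
\begin{itemize}
\item the games $E_1$ and $E_2$ are ${\rm t}$-isomorphic;
\item they have the same ${\rm t}$-value in every context with four players;
\item (when ${\rm t}\neq{\rm qa}$) they have the same homomorphism counts from an explicit class of four-partite hypergraphs.
\end{itemize}
A four-partite hypergraph with $m$ edges is described by four partitions of $\{1,\dots,m\}$. For ${\rm t}={\rm qc}$, the class consists of the quadruples of \emph{non-crossing} partitions. The restrictions in the theorem are necessary. Three players do not suffice for any type, the converse fails for ${\rm t}={\rm q}$, and no class of hypergraphs works for ${\rm t}={\rm q}$ or ${\rm t}={\rm qa}$. The last assertion, for ${\rm t}={\rm qa}$, relies on the recent preprint \cite{gyz}.

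The paper is organised as follows. In Section \ref{s_setup} we define ${\rm t}$-equivalence of games with any number of players. For two-player games it is strictly weaker than ${\rm t}$-isomorphism, and it still preserves values. In Section \ref{s_counts} we characterise both relations by homomorphism counts. In particular, the quantum commuting value and asymptotic value depend only on the counts from those non-crossing partitions in which the answers refine the questions (Corollary \ref{c_values}). Section \ref{s_context} contains the main theorem. We also show there that, for twin-free games, the weaker hypothesis has a converse of its own which needs no extra players (Theorem \ref{th_deal}). Section \ref{s_q} treats the types ${\rm q}$ and ${\rm qa}$.

We comment on earlier work. The framework of \cite{ht} was extended to quantum games in \cite{hoefer}, and an algebraic form of game isomorphism was studied in \cite{bch}. Multipartite homomorphism games appear in \cite{karamlou}. Counting criteria go back to Lov\'asz \cite{lovasz}. The closest to ours is the theorem of Man\v{c}inska and Roberson \cite{mr}, which characterises quantum commuting isomorphism of graphs by counts from planar graphs; see \cite{cy,kksz,ss} for extensions. For two parties, the quantum commuting case of Theorem \ref{th_count} is a variant of their result. These works describe intertwining relations satisfied by a single operator matrix. With more parties we have several commuting matrices, and a relation that is only required on one vector, so a different proof is needed. A many-player isomorphism game for tensors was suggested by Cai and Young \cite{cy}. Our no-signalling criterion adapts the known link between no-signalling isomorphism, fractional isomorphism and counts from trees \cite{amrssv,dvorak}. The first step of our converse is Blackwell's separation argument \cite{blackwell}, which was applied to teams of players in \cite{lrs}.

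We use \cite{bo} as a reference for operator algebras. We write $[m]=\{1,\dots,m\}$ and often abbreviate a pair $(x,a)$ to $xa$. For a finite set $V$, the algebra $\bb R^V$ carries the Euclidean norm, and $1_E$ is the indicator function of $E\subseteq V$. The transpose of a matrix $D$ is $D^\top$. Several families of operators are \emph{mutually commuting} if operators from different families commute.

\section{General setup}\label{s_setup}

Let $X_i$ and $A_i$, $i\in[k]$, be non-empty finite sets of questions and answers. Put $V_i=X_i\times A_i$ and $V=V_1\times\cdots\times V_k$. Let $R_i$ (resp. $S_i$) be the orthogonal projection, on $\bb R^V$ or on $\bb R^{V_i}$, that averages over the variable $a_i$ (resp. over the pair $x_ia_i$). We regard a correlation $p(a_1,\dots,a_k|x_1,\dots,x_k)$ as an element of $\bb R^V$. Thus $\cl C_{\rm ns}$ consists of the functions $p\geq0$ with total sum $\prod_i|X_i|$ and with $R_ip=S_ip$ for all $i$.

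A \emph{model} consists of a Hilbert space $H$, a unit vector $\xi\in H$ and $k$ mutually commuting families of selfadjoint operators on $H$. Every model has type ${\rm qc}$. It has type ${\rm q}$ if $H=H_1\otimes\cdots\otimes H_k$ is finite dimensional and the $i$-th family acts on $H_i$. It has type ${\rm loc}$ if all its operators commute. For these three types, $\cl C_{\rm t}$ consists of the correlations
$$p(v)=\langle P^1_{v_1}\cdots P^k_{v_k}\xi,\xi\rangle$$
arising from POVM's $(P^i_{xa})_{a\in A_i}$ in a model of type ${\rm t}$. The closure of $\cl C_{\rm q}$ is $\cl C_{\rm qa}$. The set $\cl C_{\rm t}$ is compact and convex for ${\rm t}\neq{\rm q}$.

A \emph{game} is a payoff function $\lambda\in\bb R^V$. Its value and, when $\lambda\geq0$, its asymptotic value are
$$\omega_{\rm t}(\lambda)=\sup_{p\in\cl C_{\rm t}}\langle\lambda,p\rangle,\qquad
\bar\omega_{\rm t}(\lambda)=\limsup_{n\to\infty}\omega_{\rm t}(\lambda^{\otimes n})^{1/n}.$$
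Here a tensor product of $k$-player games is regarded as a $k$-player game. A set $E$ of winning tuples with a question distribution $\pi$ corresponds to $\lambda=\pi1_E$.

A \emph{fibred magic square} over $V_i$ is a matrix $U=(U_{v,w})_{v,w\in V_i}$ of positive operators such that
\begin{equation}\label{eq_magic}
\sum_{w\in V_i}U_{v,w}=I,\qquad \sum_{v\in V_i}U_{v,w}=I,\qquad
\sum_{b\in A_i}U_{xb,x'a'}=\sum_{b\in A_i}U_{xa,x'b}
\end{equation}
for all values of the free indices. The first two relations define a quantum magic square, and the third says that $U$ commutes with $R_i$. If the entries are projections, we call $U$ a \emph{fibred quantum permutation}. Given mutually commuting matrices $U^1,\dots,U^k$, we write
$$U_{v,w}=U^1_{v_1,w_1}\cdots U^k_{v_k,w_k},\qquad v,w\in V.$$

For ${\rm t}\in\{{\rm loc},{\rm q},{\rm qc}\}$, let $\cl B_{\rm t}$ be the set of matrices
\begin{equation}\label{eq_D}
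D(v,w)=\langle U_{v,w}\xi,\xi\rangle,\qquad v,w\in V,
\end{equation}
arising from fibred magic squares in a model of type ${\rm t}$. By the spectral theorem, $\cl B_{\rm loc}$ is the convex hull of the matrices obtained with $H=\bb C$. Let $\cl B_{\rm qa}$ be the closure of $\cl B_{\rm q}$, and let $\cl B_{\rm ns}$ be the set of doubly stochastic matrices that commute with all $R_i$ and $S_i$. Each class $\cl B_{\rm t}$ is contained in $\cl B_{\rm ns}$, and is closed under transposition and under tensor products.

\begin{definition}\label{d_equiv}
A doubly stochastic matrix $D$ \emph{carries} $\lambda$ to $\mu$ if $D(v,w)=0$ whenever $\mu(v)\neq\lambda(w)$.
\begin{itemize}
\item[(i)] Games $\lambda,\mu\in\bb R^V$ are \emph{${\rm t}$-equivalent} if some $D\in\cl B_{\rm t}$ carries $\lambda$ to $\mu$.
\item[(ii)] Two functions on a product of $k$ finite sets are \emph{${\rm t}$-isomorphic} if they are ${\rm t}$-equivalent when these sets are taken as question sets and all answer sets are singletons.
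\end{itemize}
\end{definition}

For two-player games, equivalence thus refers to the two factors $X\times A$ and $Y\times B$, while isomorphism will always refer to the four factors $X,Y,A,B$.

\begin{lemma}\label{l_carry}
A doubly stochastic matrix $D$ carries $f$ to $g$ if and only if $Df=g$ and $D^\top g=f$. If this holds and $D\in\cl B_{\rm ns}$, then $D$ carries $R_if$ to $R_ig$ and $S_if$ to $S_ig$.
\end{lemma}

\begin{proof}
The two equations are clearly necessary. If they hold, then $\|g\|^2=\langle g,Df\rangle=\|f\|^2$, and so
$$\sum_{v,w}D(v,w)(g(v)-f(w))^2=\|g\|^2-2\langle g,Df\rangle+\|f\|^2=0.$$
The last assertion follows because $D$ and $D^\top$ commute with $R_i$ and $S_i$.
\end{proof}

\begin{remark}\label{r_ht}
\rm
Under the reindexing
$$D(x_2y_2a_2b_2,x_1y_1a_1b_1)=\Gamma(x_1y_1,a_2b_2|x_2y_2,a_1b_1),$$
the strongly no-signalling bicorrelations of type ${\rm t}\neq{\rm qc}$ from \cite[Section 6]{ht} become the class $\cl B_{\rm t}$ for the four factors $X,Y,A,B$. Hence $E_1$ and $E_2$ are ${\rm t}$-isomorphic in the sense of \cite{ht} precisely when $1_{E_1}$ and $1_{E_2}$ are ${\rm t}$-isomorphic. For ${\rm t}={\rm qc}$, the class used in \cite{ht} contains ours, and Proposition \ref{p_ht} will show that it defines the same relation.

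A distribution $\pi$ on $X\times Y$ is stationary in the sense of \cite{ht} when $D\pi=D^\top\pi=\pi$. By Lemma \ref{l_carry}, the hypothesis of \cite[Theorem 6.12 (ii)]{ht} therefore says that $D$ carries $\pi+2\cdot1_{E_1}$ to $\pi+2\cdot1_{E_2}$. In particular, $D$ then carries $\pi1_{E_1}$ to $\pi1_{E_2}$.
\end{remark}

The strategy transport of \cite[Theorem 6.1]{ht} extends to equivalences.

\begin{proposition}\label{p_transport}
Let ${\rm t}$ be any of the five types. If $\lambda$ and $\mu$ are ${\rm t}$-equivalent, then $\omega_{\rm t}(\lambda)=\omega_{\rm t}(\mu)$. If they are also non-negative, then $\bar\omega_{\rm t}(\lambda)=\bar\omega_{\rm t}(\mu)$.
\end{proposition}

\begin{proof}
Let $D\in\cl B_{\rm t}$ carry $\lambda$ to $\mu$, and let $p\in\cl C_{\rm t}$. We claim that $Dp\in\cl C_{\rm t}$. For ${\rm t}={\rm ns}$ this is immediate from the definitions. For ${\rm t}\in\{{\rm loc},{\rm q},{\rm qc}\}$, take models of $D$ and $p$, and put
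$$\tilde P^i_{xa}=\sum_{x',a'}U^i_{xa,x'a'}\otimes P^i_{x'a'}.$$
By (\ref{eq_magic}), $\sum_aU^i_{xa,x'a'}$ does not depend on $a'$, and its sum over $x'$ is $I$. Hence $(\tilde P^i_{xa})_a$ is a POVM, and these POVM's realise $Dp$. The case ${\rm t}={\rm qa}$ follows by continuity.

Since $\langle\mu,Dp\rangle=\langle\lambda,p\rangle$, we have $\omega_{\rm t}(\lambda)\leq\omega_{\rm t}(\mu)$, and $D^\top$ gives the reverse inequality. Finally, $D^{\otimes n}$ carries $\lambda^{\otimes n}$ to $\mu^{\otimes n}$.
\end{proof}

\section{Homomorphism counts}\label{s_counts}

A \emph{pattern} of length $m\geq1$ is a family $F=(\sigma_i,\rho_i)_{i\in[k]}$ of partitions of $[m]$ in which $\rho_i$ refines $\sigma_i$. Let $V^F$ be the set of tuples $(v^1,\dots,v^m)\in V^m$, where $v^j_i=x^j_ia^j_i$, such that for every $i$ the map $j\mapsto x^j_i$ is constant on the blocks of $\sigma_i$ and the map $j\mapsto a^j_i$ is constant on the blocks of $\rho_i$. Set
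$$\hom(F,\lambda)=\sum_{(v^1,\dots,v^m)\in V^F}\lambda(v^1)\cdots\lambda(v^m).$$
When the answer sets are singletons, the $\rho_i$ play no role, and we regard a pattern as a $k$-tuple of partitions. It then describes a $k$-partite hypergraph whose vertices are the blocks and whose edges are the elements of $[m]$. The number of part-preserving homomorphisms from this hypergraph to $E$ is $\hom(F,1_E)$.

A partition of $[m]$ is \emph{non-crossing} if there are no $j_1<j_2<j_3<j_4$ with $j_1,j_3$ in one block and $j_2,j_4$ in another.

\begin{definition}\label{d_patterns}
We let $\cl P_{\rm loc}$ be the class of all patterns, and $\cl P_{\rm qc}$ the class of patterns all of whose partitions are non-crossing. A pattern belongs to $\cl P_{\rm ns}$ if there is a map from $[m]$ to the nodes of a finite tree such that each of its partitions is obtained by deleting some edges and grouping the indices that lie in the same component.
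\end{definition}

\begin{theorem}\label{th_count}
Let ${\rm t}\in\{{\rm loc},{\rm qc},{\rm ns}\}$. Two $k$-player games $\lambda,\mu\in\bb R^V$ are ${\rm t}$-equivalent if and only if
\begin{equation}\label{eq_counts}
\hom(F,\lambda)=\hom(F,\mu),\qquad F\in\cl P_{\rm t}.
\end{equation}
For ${\rm t}={\rm qc}$, the equivalence can then be realised by fibred quantum permutations.
\end{theorem}

We prove the theorem in the next three subsections. The first two treat the types ${\rm loc}$ and ${\rm qc}$.

\subsection{From equivalences to counts}\label{ss_nec}

We will use the following compression. Let $U^1,\dots,U^k$ be mutually commuting fibred magic squares on $H$, and let $L\subseteq H$ be a closed subspace. Let $\cl M_i$ be the von Neumann algebra generated by the entries of $U^i$, and $e_i\in\cl M_i$ the projection onto the closed span of $\cl M_i'L$. Put $e=e_1\cdots e_k$. The matrices $(eU^i_{v,w}e)$ are mutually commuting fibred magic squares on $eH\supseteq L$, with products $eU_{v,w}e$. An element of $e_i\cl M_ie_i$ that vanishes on $L$ vanishes on $\cl M_i'L$, and is therefore zero. After this compression, $L$ is thus separating for each of the $k$ algebras.

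\begin{lemma}\label{l_contract}
Let $U^1,\dots,U^k$ and $L$ be as above, and put $\Phi_v(f)=\sum_wf(w)U_{v,w}$. Suppose that $f_1,\dots,f_m\in\bb R^V$ satisfy
$$\Phi_v(f_j)L\subseteq L\quad(v\in V),\qquad
\sum_{v\in V}\|\Phi_v(f_j)\zeta\|^2=\|f_j\|^2\|\zeta\|^2\quad(\zeta\in L).$$
Then, for every $F\in\cl P_{\rm qc}$ of length $m$ and every $\zeta\in L$,
\begin{equation}\label{eq_contract}
\sum_{V^F}\Phi_{v^1}(f_1)\cdots\Phi_{v^m}(f_m)\zeta=\sum_{V^F}f_1(v^1)\cdots f_m(v^m)\,\zeta.
\end{equation}
If $H=\bb C$, the same holds for every pattern $F$.
\end{lemma}

\begin{proof}
The compression does not change the restrictions of the $\Phi_v(f_j)$ to $L$, so we may assume that $L$ is separating for each $\cl M_i$. For $v\in V_i$, put $\phi^i_v(g)=\sum_wg(w)U^i_{v,w}$; this is a unital completely positive map. Let
$$\cl D_i=\{g\in\bb R^{V_i}:\phi^i_v(g^2)=\phi^i_v(g)^2\mbox{ for all }v\in V_i\}.$$
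By the multiplicative domain theorem \cite[Proposition 1.5.7]{bo}, $\cl D_i$ is a unital algebra on which every $\phi^i_v$ is multiplicative.

The matrix $U^i$ is a contraction on $\bb C^{V_i}\otimes H$. Indeed, each row $((U^i_{v,w})^{1/2})_w$ is a coisometry, and so
$$\sum_v\Big\|\sum_wU^i_{v,w}\zeta_w\Big\|^2\leq\sum_{v,w}\langle U^i_{v,w}\zeta_w,\zeta_w\rangle=\sum_w\|\zeta_w\|^2.$$
For $g\in\bb R^{V_i}$ and $\zeta\in H$, we also have
$$\|g\otimes\zeta\|^2-\|U^i(g\otimes\zeta)\|^2=\sum_v\big\langle(\phi^i_v(g^2)-\phi^i_v(g)^2)\zeta,\zeta\big\rangle,$$
and the operators on the right are positive elements of $\cl M_i$. Hence $g\in\cl D_i$ if and only if $U^i$ preserves the norm of $g\otimes\zeta$ for all $\zeta\in L$. This has two consequences.

First, $R_i\cl D_i\subseteq\cl D_i$. This is because the vectors whose norm is preserved form the kernel of $I-U^{i*}U^i$, an operator that commutes with $R_i$.

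Second, $f_j\in\cl D_1\otimes\cdots\otimes\cl D_k$. To see this, regard the $U^i$ as commuting contractions on $\bb C^V\otimes H$. Their product preserves the norm of $f_j\otimes\zeta$ for $\zeta\in L$, so each of them does. Hence every function obtained from $f_j$ by fixing all variables but the $i$-th lies in $\cl D_i$.

It now suffices to prove (\ref{eq_contract}), as an operator identity on $H$, for elementary tensors in $\cl D_1\otimes\cdots\otimes\cl D_k$. Since the families commute, both sides then factor over $i$. We may therefore take $k=1$ and drop the index $i$. Consider
$$\sum_{V^F}\phi_{v^1}(g_1)\cdots\phi_{v^m}(g_m),\qquad g_1,\dots,g_m\in\cl D.$$
The non-crossing partition $\sigma$ has a block $J_0$ which is an interval, and $\rho$ has a block $J\subseteq J_0$ which is an interval. The factors indexed by $J$ have a common subscript $xa$, and their product is $\phi_{xa}(g)$, where $g=\prod_{j\in J}g_j$.

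If $J=J_0$, summing over $xa$ gives the scalar $\sum_wg(w)$, and we delete $J$. Otherwise, choose $j\in J_0\setminus J$ adjacent to $J$. The question in $v^j$ is $x$, so (\ref{eq_magic}) gives
$$\sum_{a\in A}\phi_{xa}(g)=|A|\,\phi_{v^j}(Rg).$$
We may thus delete $J$ and replace $g_j$ by $|A|g_jRg\in\cl D$. The same reductions apply to the scalar sum on the right of (\ref{eq_contract}), which is the case where $U$ is the identity matrix. The identity follows by induction on $m$.

If $H=\bb C$, then after the reduction to $k=1$ we may reorder the factors so that all blocks of $\sigma$ and $\rho$ are intervals. The argument then applies to every pattern.
\end{proof}

Suppose that the matrix $D$ in (\ref{eq_D}) carries $\lambda$ to $\mu$. By positivity, $U_{v,w}\xi=0$ whenever $\mu(v)\neq\lambda(w)$, and so $\Phi_v(\lambda)\xi=\mu(v)\xi$. Also $\|\mu\|=\|\lambda\|$. Lemma \ref{l_contract}, with $L=\bb C\xi$ and all $f_j=\lambda$, gives (\ref{eq_counts}) for ${\rm t}={\rm qc}$. If ${\rm t}={\rm loc}$, we pass to one term of a convex combination and apply the lemma with $H=\bb C$.

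\subsection{From counts to equivalences}\label{ss_suff}

We use Woronowicz's Tannaka--Krein theorem \cite{wor88} in the following form (see also \cite{mal}). Let $\cl T(l,m)$, $l,m\geq0$, be spaces of linear maps $(\bb C^V)^{\otimes l}\to(\bb C^V)^{\otimes m}$. Suppose that they are closed under composition, tensor products and adjoints, and contain the identity of $\bb C^V$ and the vector $\sum_v{\bf e}_v\otimes{\bf e}_v$. Then there is a compact matrix quantum group whose fundamental unitary $u$ has selfadjoint entries, and for which $\cl T(l,m)$ is the space of intertwiners from $u^{\otimes l}$ to $u^{\otimes m}$. Its Haar state $h$ is tracial, and $({\rm id}\otimes h)(u^{\otimes m})$ is the orthogonal projection onto $\cl T(0,m)$ \cite{wor87}.

The next lemma is a standard consequence. For ${\rm t}={\rm qc}$, the quantum groups involved are the free wreath products of \cite{bichon}.

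\begin{lemma}\label{l_haar}
Let ${\rm t}\in\{{\rm loc},{\rm qc}\}$. There are a von Neumann algebra $\cl N$ with a faithful normal tracial state $h$, and mutually commuting fibred quantum permutations $u^1,\dots,u^k$ with entries in $\cl N$, such that for every $m$ the matrix
$$\big(h(u_{v^1,w^1}\cdots u_{v^m,w^m})\big)_{(v^j),(w^j)\in V^m}$$
is the orthogonal projection onto the span of the functions $1_{V^F}$, where $F\in\cl P_{\rm t}$ has length $m$. If ${\rm t}={\rm loc}$, then $\cl N$ is commutative and finite dimensional.
\end{lemma}

\begin{proof}
By taking tensor products, we may assume that $k=1$. For a partition $\sigma$ of $l$ upper and $m$ lower points, let $T^X_\sigma$ be the matrix over $X^m\times X^l$ whose entry is $1$ if the labelling of the points is constant on the blocks, and $0$ otherwise. Up to positive scalars, composition, tensor products and adjoints of these matrices correspond to stacking, juxtaposing and reflecting partitions \cite[Section 1]{bs}. These operations preserve both the non-crossing property and the refinement relation.

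We may therefore apply the Tannaka--Krein theorem to the spans of the matrices $T^X_\sigma\otimes T^A_\rho$, where $\rho$ refines $\sigma$, and both are non-crossing if ${\rm t}={\rm qc}$. The intertwiners include the multiplication of $\bb C^V$, its unit, their adjoints, and $R$. Hence $u$ is a fibred quantum permutation. Let $\cl N$ be the von Neumann algebra generated by its entries in the GNS representation of $h$. If ${\rm t}={\rm loc}$, the flip is an intertwiner, so $\cl N$ is generated by finitely many commuting projections.
\end{proof}

Assume (\ref{eq_counts}), and consider the selfadjoint elements
$$\ell_z=\sum_{w\in V}\lambda(w)u_{z,w},\qquad \ell_z'=\sum_{w\in V}\mu(w)u_{z,w},\qquad z\in V.$$
The numbers $h(\ell_{z^1}\cdots\ell_{z^m})$ are the coordinates of the image of $\lambda^{\otimes m}$ under the projection in Lemma \ref{l_haar}. This image is determined by the inner products $\langle\lambda^{\otimes m},1_{V^F}\rangle=\hom(F,\lambda)$. Hence the families $(\ell_z)$ and $(\ell'_z)$ have the same joint moments, and $\ell_z\mapsto\ell_z'$ extends to a trace preserving isomorphism $\theta$ between the unital von Neumann algebras they generate.

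Let $(\cl M,\tau)$ be the tracial free product of two copies of $\cl N$, amalgamated along $\theta$ (see \cite[Section 4.7]{bo}). Write $u^i$ and $\tilde u^i$ for the quantum permutations in the two copies. If ${\rm t}={\rm loc}$, we instead take $\cl M=\bb C$, and use the images of the $u^i$ under two characters of $\cl N$ that agree along $\theta$. In both cases,
$$\sum_w\lambda(w)u_{z,w}=\sum_v\mu(v)\tilde u_{z,v},\qquad z\in V.$$
The rows of $u$ and of $\tilde u$ consist of mutually orthogonal projections. Multiplying by $u_{z,w}$ on the left and by $\tilde u_{z,v}$ on the right, we obtain
\begin{equation}\label{eq_orth}
u_{z,w}\tilde u_{z,v}=0\quad\mbox{whenever }\mu(v)\neq\lambda(w).
\end{equation}

Define operators on $H=L^2(\cl M,\tau)$ by
$$U^i_{v,w}\,\eta=\sum_{z\in V_i}u^i_{z,w}\,\eta\,\tilde u^i_{z,v},\qquad v,w\in V_i.$$
Each is a sum of mutually orthogonal projections, and the rows and columns of $U^i$ sum to $I$. The matrix $U^i$ is the product of $(\tilde u^i)^\top$, acting on the right, and $u^i$, acting on the left, so it commutes with $R_i$. Since left and right multiplications commute, $U^1,\dots,U^k$ are mutually commuting fibred quantum permutations. For the vector $\xi=1$, we get
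$$D(v,w)=\sum_{z\in V}\tau(u_{z,w}\tilde u_{z,v}).$$
By (\ref{eq_orth}), $D$ carries $\lambda$ to $\mu$. This proves Theorem \ref{th_count} for ${\rm t}\in\{{\rm loc},{\rm qc}\}$.

\subsection{The no-signalling type}\label{ss_ns}

A \emph{term} is an expression built from one variable and the constant $1$ by taking products and applying the operators $R_i$ and $S_i$. We write $s[\lambda]\in\bb R^V$ for the value of the term $s$ at $\lambda$.

Consider a rooted tree, a map from $[m]$ to its nodes, and sets of edges $C_i\subseteq C_i'$, $i\in[k]$. Starting at the leaves, assign to each node a term as follows. Take one copy of the variable for each index placed at the node, and multiply by the terms of its children, having first applied $S_i$ to the term of a child if its edge lies in $C_i$, and $R_i$ if it lies in $C_i'\setminus C_i$. Let $s$ be the term at the root. Let $F\in\cl P_{\rm ns}$ be the pattern in which $\sigma_i$ and $\rho_i$ are obtained by deleting $C_i$ and $C_i'$. Expanding the averages gives $\sum_vs[\lambda](v)=c\hom(F,\lambda)$, with $c>0$ independent of $\lambda$.

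Every term containing the variable arises in this way from its parse tree. Every $F\in\cl P_{\rm ns}$ also arises: since $\rho_i$ refines $\sigma_i$, we may add the edges deleted for $\sigma_i$ to those deleted for $\rho_i$ without changing $\rho_i$. Thus (\ref{eq_counts}) is equivalent to
\begin{equation}\label{eq_terms}
\sum_vs[\lambda](v)=\sum_vs[\mu](v)\quad\mbox{for every term }s.
\end{equation}

If $D\in\cl B_{\rm ns}$ carries $\lambda$ to $\mu$, then it carries $s[\lambda]$ to $s[\mu]$ for every $s$, by Lemma \ref{l_carry} and induction. This gives (\ref{eq_terms}).

Conversely, assume (\ref{eq_terms}), and let $\cl A_\lambda\subseteq\bb R^V$ be the unital algebra spanned by the functions $s[\lambda]$. Applying (\ref{eq_terms}) to products of two terms, we see that $s[\lambda]\mapsto s[\mu]$ extends to a linear isometry $\theta$ from $\cl A_\lambda$ onto $\cl A_\mu$. It is unital and multiplicative, hence positive, and it commutes with all $R_i$ and $S_i$. The orthogonal projection $\Pi_\lambda$ onto $\cl A_\lambda$ averages over the blocks of a partition of $V$. It commutes with $R_i$ and $S_i$, since these are selfadjoint and leave $\cl A_\lambda$ invariant. Put $D=\theta\Pi_\lambda$, so that $D^\top=\theta^{-1}\Pi_\mu$. Then $D\in\cl B_{\rm ns}$, $D\lambda=\mu$ and $D^\top\mu=\lambda$. By Lemma \ref{l_carry}, the proof of Theorem \ref{th_count} is complete. \qed

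\subsection{Consequences}\label{ss_conseq}

Theorem \ref{th_count} and Proposition \ref{p_transport} give a combinatorial condition for the equality of values.

\begin{corollary}\label{c_values}
Let ${\rm t}\in\{{\rm loc},{\rm qc},{\rm ns}\}$, and let $\lambda,\mu\in\bb R^V$ be non-negative $k$-player games with $\hom(F,\lambda)=\hom(F,\mu)$ for all $F\in\cl P_{\rm t}$. Then $\omega_{\rm t}(\lambda)=\omega_{\rm t}(\mu)$ and $\bar\omega_{\rm t}(\lambda)=\bar\omega_{\rm t}(\mu)$.
\end{corollary}

For two players, the corollary involves only the quadruples in which each answer partition refines the corresponding question partition. Isomorphism involves quadruples without this restriction, and is a strictly stronger hypothesis by Proposition \ref{p_four} below.

Although values are not multiplicative, an isomorphism between parallel repetitions already forces the original games to have equal values.

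\begin{corollary}\label{c_cancel}
Let ${\rm t}\in\{{\rm loc},{\rm qc},{\rm ns}\}$, let $\lambda,\mu\in\bb R^V$ be non-negative, and let $\nu$ be a non-zero non-negative game. If $\lambda^{\otimes n}\otimes\nu$ and $\mu^{\otimes n}\otimes\nu$ are ${\rm t}$-equivalent (resp. ${\rm t}$-isomorphic) for some $n\geq1$, then so are $\lambda$ and $\mu$.
\end{corollary}

\begin{proof}
The counts are non-negative and multiplicative under tensor products. Also $\hom(F,\nu)>0$, since constant tuples are compatible with every pattern. Now apply Theorem \ref{th_count}.
\end{proof}

We now complete Remark \ref{r_ht}. A \emph{dilatable magic bisquare} over $X\times Y$ \cite{ht} is a matrix with entries $W^*U^1_{x,x'}U^2_{y,y'}W$, where $W$ is an isometry and $U^1,U^2$ are mutually commuting quantum magic squares. After reindexing, the quantum commuting bicorrelations of \cite[Section 6]{ht} are the matrices
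\begin{equation}\label{eq_ht}
D(zc,z'c')=\langle P_{z,z'}Q_{c,c'}\xi,\xi\rangle,\qquad z,z'\in X\times Y,\ c,c'\in A\times B,
\end{equation}
where $P$ and $Q$ are mutually commuting dilatable magic bisquares on a Hilbert space $H$. The two dilations need not act on a common space.

\begin{proposition}\label{p_ht}
If a matrix of the form (\ref{eq_ht}) carries $\lambda$ to $\mu$, then $\lambda$ and $\mu$ are ${\rm qc}$-isomorphic.
\end{proposition}

\begin{proof}
The compression of Subsection \ref{ss_nec} preserves dilatability, so we may assume that $\xi$ is separating for the algebra generated by $P$ and for that generated by $Q$. Put
$$\alpha_{z,c}=\sum_{z'}\lambda(z'c)P_{z,z'},\qquad \beta_{z,c}=\sum_{c'}\mu(zc')Q_{c',c}.$$
Since $P_{z,z'}Q_{c',c}\xi=0$ unless $\mu(zc')=\lambda(z'c)$, we have $\alpha_{z,c}\xi=\beta_{z,c}\xi$ and
$$\alpha_{z,c}^2\xi=\alpha_{z,c}\beta_{z,c}\xi=\sum_{z'}\lambda(z'c)^2P_{z,z'}\xi.$$
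Hence $\alpha_{z,c}^2=\sum_{z'}\lambda(z'c)^2P_{z,z'}$. Let $f=\lambda(\cdot\,c)$, and let $\Phi_z$ be the maps associated with the dilation $U^1,U^2$ of $P$. Then
$$\alpha_{z,c}^2=(W^*\Phi_z(f)W)^2\leq W^*\Phi_z(f)^2W\leq W^*\Phi_z(f^2)W=\alpha_{z,c}^2.$$
It follows that $\Phi_z(f)W=W\alpha_{z,c}$ and $\sum_z\alpha_{z,c}^2=\|f\|^2I$. Thus Lemma \ref{l_contract} applies, with $L=WH$, to the functions $\lambda(\cdot\,c)$. By symmetry, it applies to the dilation of $Q^\top$ and the functions $\mu(z\,\cdot)$.

Since the $\alpha$'s commute with the $\beta$'s,
$$\alpha_{z^1,c^1}\cdots\alpha_{z^m,c^m}\xi=\beta_{z^m,c^m}\cdots\beta_{z^1,c^1}\xi.$$
Sum this identity over $V^F$, where $F$ is a quadruple of non-crossing partitions. On the left, summing first over the $z^j$ and using the lemma gives $\hom(F,\lambda)\xi$. On the right, summing first over the $c^j$ gives $\hom(F,\mu)\xi$, because reversing the order of $[m]$ preserves the non-crossing property. Theorem \ref{th_count} now applies.
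\end{proof}

\section{Games in context}\label{s_context}

\begin{definition}\label{d_context}
Let $V=V_1\times\cdots\times V_k$ be a product of finite sets. A \emph{context} $K$ with $n$ players consists of
\begin{itemize}
\item[(i)] an allocation of each factor $V_i$ to one of the players, either as a question or as an answer;
\item[(ii)] non-empty finite sets $Z_j$ and $C_j$ of additional questions and answers for player $j\in[n]$;
\item[(iii)] a function $f:\bb R\times\prod_jZ_j\times\prod_jC_j\to\bb R$.
\end{itemize}
For $\lambda\in\bb R^V$, we let $K[\lambda]$ be the $n$-player game with payoff $f(\lambda(v),z,c)$.
\end{definition}

A two-player game is recovered by giving $X$ and $A$ to one player and $Y$ and $B$ to the other, in their usual roles, and letting $f(r,z,c)=r$ with singletons $Z_j$ and $C_j$.

\subsection{Two lemmas}\label{ss_lemmas}

In this section, a model of type ${\rm qa}$ means a Hilbert space ultraproduct of models of type ${\rm q}$ given by POVM's. Every element of $\cl C_{\rm qa}$ has such a model. We form sums and averages of its POVM's coordinatewise.

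\begin{lemma}\label{l_round}
Let ${\rm t}\in\{{\rm loc},{\rm qa},{\rm qc}\}$, and let $(U^i_{v,w})_{w\in V_i}$, $v\in V_i$, be POVM's in a model of type ${\rm t}$. If the relations (\ref{eq_magic}) hold when applied to $\xi$, then the matrix $D$ in (\ref{eq_D}) belongs to $\cl B_{\rm t}$.
\end{lemma}

\begin{proof}
Choose an affine projection of $\bb R^{V_i\times V_i}$ onto the set of scalar solutions of (\ref{eq_magic}), and apply it to $U^i$. This gives a matrix $\hat U^i$ with selfadjoint entries that satisfies (\ref{eq_magic}). Each entry of $U^i-\hat U^i$ is a linear combination of the errors in (\ref{eq_magic}), so $N_i=\sum_{v,w}(U^i_{v,w}-\hat U^i_{v,w})^2$ annihilates $\xi$.

For $\delta\geq0$, let $e_i$ be the spectral projection of $N_i$ for $[0,\delta^2]$. Then $\|e_i(U^i_{v,w}-\hat U^i_{v,w})e_i\|\leq\delta$. Hence the operators
$$(1+\delta|V_i|)^{-1}\big(e_i\hat U^i_{v,w}e_i+\delta e_i\big)$$
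form mutually commuting fibred magic squares on $e_1\cdots e_kH$. If ${\rm t}\in\{{\rm loc},{\rm qc}\}$, take $\delta=0$. Then $e_i\xi=\xi$, and these squares realise $D$.

If ${\rm t}={\rm qa}$, fix $\delta>0$ and perform the construction in each of the finite dimensional models, with unit vectors $\xi_n$. We have $\|\xi_n-e_i\xi_n\|^2\leq\delta^{-2}\langle N_i\xi_n,\xi_n\rangle\to0$ along the ultrafilter. After normalising $e_1\cdots e_k\xi_n$, we obtain elements of $\cl B_{\rm q}$ whose limit is within $O(\delta)$ of $D$. Let $\delta\to0$.
\end{proof}

Call $v,v'\in V_i$ \emph{twins} for $\mu$ if $\mu(v,y)=\mu(v',y)$ for all $y\in\prod_{j\neq i}V_j$. We say that $\mu$ is \emph{twin-free} if, for every $i$, twins are equal.

Let $\lambda$ be a function on $W_1\times\cdots\times W_k$, and let $(U^i_{v,w})_{w\in W_i}$, $v\in V_i$, be POVM's in a model. Fix $i$. For $w\in W_i$ and $y\in\prod_{j\neq i}V_j$, put
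$$T_{y,w}=\sum_{y'\in\prod_{j\neq i}W_j}\lambda(w,y')\prod_{j\neq i}U^j_{y_j,y'_j}.$$
For $v\in V_i$, let $q_{v,w}$ be the projection onto $\bigcap_y\ker(T_{y,w}-\mu(v,y)I)$. It commutes with the operators of player $i$. We will use the following observation, which holds because $q(I-M)$ is positive.

\begin{itemize}
\item[$(*)$] If $0\leq M\leq I$ commutes with a projection $q$ and $M\xi\in qH$, then $\langle M\xi,\xi\rangle\leq\langle q\xi,\xi\rangle$, and equality implies $M\xi=q\xi$.
\end{itemize}

\begin{lemma}\label{l_rigid}
Suppose that $\mu$ is twin-free and that $U_{v,w}\xi=0$ whenever $\mu(v)\neq\lambda(w)$. Then $|V_i|\leq|W_i|$. If equality holds, then
$$U^i_{v,w}\xi=q_{v,w}\xi\quad\mbox{and}\quad\sum_{v'\in V_i}U^i_{v',w}\xi=\xi,\qquad v\in V_i,\ w\in W_i.$$
\end{lemma}

\begin{proof}
The hypothesis gives $T_{y,w}U^i_{v,w}\xi=\mu(v,y)U^i_{v,w}\xi$, so $U^i_{v,w}\xi\in q_{v,w}H$. Since $\mu$ is twin-free and the $T_{y,w}$ are selfadjoint, the projections $q_{v,w}$, $v\in V_i$, are mutually orthogonal for each $w$. By $(*)$,
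$$|V_i|=\sum_{v,w}\langle U^i_{v,w}\xi,\xi\rangle\leq\sum_w\sum_v\langle q_{v,w}\xi,\xi\rangle\leq|W_i|.$$
If the two ends are equal, then $U^i_{v,w}\xi=q_{v,w}\xi$ and $\sum_vq_{v,w}\xi=\xi$.
\end{proof}

\subsection{The converse for isomorphisms}\label{ss_main}

In view of Remark \ref{r_ht}, the case $k=4$ of the next theorem contains \cite[Theorem 6.12 (ii)]{ht} and provides its converse.

\begin{theorem}\label{th_main}
Let ${\rm t}\in\{{\rm loc},{\rm qa},{\rm qc},{\rm ns}\}$, and let $\lambda$ and $\mu$ be real functions on a product $V=V_1\times\cdots\times V_k$ of finite sets. The following are equivalent:
\begin{itemize}
\item[(i)] $\lambda$ and $\mu$ are ${\rm t}$-isomorphic;
\item[(ii)] for every context $K$, the games $K[\lambda]$ and $K[\mu]$ have the same ${\rm t}$-value and, if they are non-negative, the same asymptotic ${\rm t}$-value;
\item[(iii)] $\omega_{\rm t}(K[\lambda])=\omega_{\rm t}(K[\mu])$ for every context $K$ with $k$ players.
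\end{itemize}
If ${\rm t}\neq{\rm qa}$, they are also equivalent to
\begin{itemize}
\item[(iv)] $\hom(F,\lambda)=\hom(F,\mu)$ for every $k$-tuple of partitions $F\in\cl P_{\rm t}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Leftrightarrow$(iv) is Theorem \ref{th_count} for singleton answer sets, and (ii)$\Rightarrow$(iii) is trivial.

\smallskip

(i)$\Rightarrow$(ii) Let $D\in\cl B_{\rm t}$ carry $\lambda$ to $\mu$. Then $D\otimes I$, where $I$ acts on the additional variables, carries $K[\lambda]$ to $K[\mu]$. For ${\rm t}={\rm ns}$, it commutes with the averaging operators of the new players, since these are products of the $S_i$ and of averages over additional variables. For the other types, give each player the product of the magic squares of the factors allocated to that player. This is a product of a magic square over the questions and a commuting one over the answers, so it is fibred. For ${\rm t}={\rm qa}$, do this for quantum approximants of $D$. Thus $K[\lambda]$ and $K[\mu]$ are ${\rm t}$-equivalent, and Proposition \ref{p_transport} applies.

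\smallskip

(iii)$\Rightarrow$(i) Consider the contexts in which player $i$ receives $v_i\in V_i$, has no additional question, and answers with an element of $C_i=V_i$. For a strategy $p\in\cl C_{\rm t}$, put
$$p_\mu(r,w)=\sum_{v:\,\mu(v)=r}p(w|v),\qquad r\in\lambda(V)\cup\mu(V),\ w\in V,$$
and define $p_\lambda$ similarly. As a function of $f$, the value $\omega_{\rm t}(K[\mu])$ is the support function of the compact convex set $\{p_\mu:p\in\cl C_{\rm t}\}$. By (iii), this set equals $\{p_\lambda:p\in\cl C_{\rm t}\}$. Taking the identity strategy for $\lambda$, we find $p\in\cl C_{\rm t}$ with $p_\mu(r,w)=\delta_{r,\lambda(w)}$. The matrix $G(v,w)=p(w|v)$ is then doubly stochastic and carries $\lambda$ to $\mu$. By symmetry, there is a matrix $G'$ of the same kind that carries $\mu$ to $\lambda$. It remains to produce an element of $\cl B_{\rm t}$ from $G$ and $G'$.

Suppose first that ${\rm t}={\rm ns}$. The no-signalling condition on $G$ reads $GS_i=S_iGS_i$, $i\in[k]$. It is preserved by products, convex combinations and limits. By the mean ergodic theorem, the Ces\`aro means of the powers of the contraction $G'G$ converge to the orthogonal projection $\Pi$ onto its fixed space, which contains $\lambda$. If $G'Gg=g$, then $G'$ preserves the norm of $Gg$, and so $Gg=G'^\top G'Gg=G'^\top g$. Hence $D=G\Pi$ satisfies $D^\top=\Pi G'$. Both $D$ and $D^\top$ are doubly stochastic and no-signalling, so $DS_i=S_iDS_i=S_iD$. Since $D\lambda=\mu$ and $D^\top\mu=\lambda$, Lemma \ref{l_carry} gives (i).

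Now let ${\rm t}\neq{\rm ns}$, and realise $G$ by POVM's $(U^i_{v,w})_w$ in a model of type ${\rm t}$. For a twin class $\alpha\subseteq V_i$ of $\mu$ and a twin class $\beta\subseteq V_i$ of $\lambda$, put
$$\bar U^i_{\alpha,\beta}=\frac1{|\alpha|}\sum_{v\in\alpha}\sum_{w\in\beta}U^i_{v,w}.$$
These POVM's satisfy the hypothesis of Lemma \ref{l_rigid} for the twin-free functions induced by $\mu$ and $\lambda$ on the classes. So $\mu$ has at most as many classes in $V_i$ as $\lambda$, and $G'$ gives the reverse inequality. The lemma now yields $\sum_\alpha\bar U^i_{\alpha,\beta}\xi=\xi$. In particular, the matrix $d(\alpha,\beta)=\langle\bar U^i_{\alpha,\beta}\xi,\xi\rangle$ is doubly stochastic.

Since $G$ is doubly stochastic, so is its $i$-th marginal $(\langle U^i_{v,w}\xi,\xi\rangle)_{v,w}$. Hence $\sum_\alpha|\alpha|d(\alpha,\beta)=|\beta|$, and therefore
$$0\leq\sum_{\alpha,\beta}d(\alpha,\beta)(|\alpha|-|\beta|)^2=\sum_\alpha|\alpha|^2-\sum_\beta|\beta|^2.$$
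The same argument for $G'$ shows that the right hand side is at most zero. Thus $\bar U^i_{\alpha,\beta}\xi=0$ unless $|\alpha|=|\beta|$.

For $v\in\alpha$ and $w\in\beta$, set $\tilde U^i_{v,w}=|\beta|^{-1}\bar U^i_{\alpha,\beta}$. The rows of $\tilde U^i$ are POVM's, and
$$\sum_v\tilde U^i_{v,w}\xi=\sum_\alpha\frac{|\alpha|}{|\beta|}\bar U^i_{\alpha,\beta}\xi=\xi.$$
The third relation in (\ref{eq_magic}) is trivial for singleton answer sets. By Lemma \ref{l_round}, the $\tilde U^i$ define an element of $\cl B_{\rm t}$, and it carries $\lambda$ to $\mu$.
\end{proof}

The number of players in (iii) cannot be reduced, for any of the types.

\begin{proposition}\label{p_four}
There are games $E_0,E_1\subseteq X\times Y\times A\times B$ that are not ${\rm ns}$-isomorphic, although $K[1_{E_0}]$ and $K[1_{E_1}]$ are ${\rm loc}$-equivalent for every context $K$ with at most three players.
\end{proposition}

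\begin{proof}
Let all four sets be $\bb Z_2\cup\{*\}$. For $g\in\bb Z_2$, let $E_g$ consist of the elements of $\bb Z_2^4$ with sum $g$, together with the four permutations of $(1,*,*,*)$. In each coordinate, and for both values of $g$, the symbols $*$, $0$ and $1$ occur in $3$, $4$ and $5$ elements of $E_g$, respectively. By Lemma \ref{l_carry}, an ${\rm ns}$-isomorphism preserves these numbers. It would therefore be the identity matrix, which is impossible since $E_0\neq E_1$.

In a context with at most three players, two factors $i\neq j$ belong to the same player. If one is a question and the other an answer, let $i$ be the question. Consider the permutation that adds $1$ to $v_j$ when $v_i,v_j\in\bb Z_2$, and otherwise changes nothing. It maps $E_0$ onto $E_1$, and its matrix is a scalar fibred magic square for that player.
\end{proof}

\subsection{The converse for equivalences}\label{ss_deal}

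We return to $k$-player games, with $V_i=X_i\times A_i$. Equivalence can be detected by the original players, if the verifier may impose a random answer on some of them. Fix non-empty finite sets $Z_i=Z_i^0\sqcup Z_i^1$ and $C_i$, and a function $f:\bb R\times\prod_iZ_i\times\prod_iC_i\to\bb R$. In the game $\lambda_f$, player $i$ receives $(x_i,b_i,z_i)\in X_i\times A_i\times Z_i$ and returns $(a_i,c_i)\in A_i\times C_i$. The payoff is $f(\lambda(v),z,c)$, where $v_i=x_ib_i$ if $z_i\in Z_i^0$, and $v_i=x_ia_i$ if $z_i\in Z_i^1$.

\begin{theorem}\label{th_deal}
Let ${\rm t}\in\{{\rm loc},{\rm qa},{\rm qc}\}$, and let $\lambda,\mu\in\bb R^V$ be $k$-player games, with $\mu$ twin-free. Then $\lambda$ and $\mu$ are ${\rm t}$-equivalent if and only if $\omega_{\rm t}(\lambda_f)=\omega_{\rm t}(\mu_f)$ for all $Z_i^0,Z_i^1,C_i$ and $f$.
\end{theorem}

\begin{proof}
Given fibred magic squares $U^i$, let $U^i$ act on $x_ib_i$ if $z_i\in Z_i^0$ and on $x_ia_i$ if $z_i\in Z_i^1$, leaving the remaining variables fixed. This gives fibred magic squares for the new games, and turns an equivalence from $\lambda$ to $\mu$ into one from $\lambda_f$ to $\mu_f$. Proposition \ref{p_transport} gives the equality of values.

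For the converse, take $Z_i^0=\{*\}$ and $C_i=V_i$, and let $Z_i^1$ be the set of maps $X_i\to A_i$. Put $f(r,z,c)=0$ if $r=\lambda(c)$ and $c_i$ lies on the graph of $z_i$ whenever $z_i\neq *$. Otherwise put $f(r,z,c)=-1$. In $\lambda_f$, the players achieve payoff $0$ by playing $a_i=z_i(x_i)$ when $z_i\neq*$, and reporting $c_i=v_i$. Hence $\mu_f$ has a strategy in $\cl C_{\rm t}$ with payoff $0$. Fix a model of type ${\rm t}$ for it, and let $U^i_{v,w}$ be the operator for reporting $c_i=w$ on the question $(v,*)$. Lemma \ref{l_rigid} applies with $W_i=V_i$. By Lemma \ref{l_round}, it remains to verify the third relation in (\ref{eq_magic}) on $\xi$. We fix $i$ and drop it from the notation.

Fix $s:X\to A$ and $b\in A$. Let $M_{xa,x'}$ be the operator for the answer $(a,x's(x'))$ to the question $(x,b,s)$. All other answers have probability zero, so $\sum_{a,x'}M_{xa,x'}\xi=\xi$. Considering the rounds in which all other players receive $*$, we see that $M_{xa,x'}\xi$ lies in the range of $q_{xa,x's(x')}$. Moreover,
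$$\sum_{x,a,x'}\langle M_{xa,x'}\xi,\xi\rangle=|X|=\sum_{x'}\sum_{x,a}\langle q_{xa,x's(x')}\xi,\xi\rangle.$$
By $(*)$ and Lemma \ref{l_rigid}, $M_{xa,x'}\xi=U_{xa,x's(x')}\xi$. Hence $\sum_{a,x'}U_{xa,x's(x')}\xi=\xi$ for all $x$ and $s$. Changing $s$ at a single point shows that, for fixed $x$ and $x'$, the vector $\eta=\sum_aU_{xa,x'a'}\xi$ does not depend on $a'$.

The vectors $U_{v,w}\xi=q_{v,w}\xi$ are mutually orthogonal for fixed $w$. They are also mutually orthogonal for fixed $v$: the operator $U_{v,w}$ fixes $q_{v,w}\xi$, so $U_{v,w'}$ annihilates this vector when $w'\neq w$. The vectors $\eta_a=\sum_{a'}U_{xa,x'a'}\xi$ therefore satisfy
$$\sum_a\eta_a=|A|\eta,\qquad \sum_a\|\eta_a\|^2=\sum_{a,a'}\|U_{xa,x'a'}\xi\|^2=|A|\|\eta\|^2.$$
Thus $\sum_a\|\eta_a-\eta\|^2=0$, which is the required relation.
\end{proof}

\begin{remark}
\rm
In contrast to Theorem \ref{th_main}, twins must be excluded here. Let $k=1$, $|X|=2$ and $|A|=4$, and let $\lambda$ and $\mu$ be $\{0,1\}$-valued, with row sums $(1,3)$ and $(2,2)$. Both take each value four times, and both offer each value on every question, so $\lambda_f$ and $\mu_f$ always have the same value. By Lemma \ref{l_carry}, $\lambda$ and $\mu$ are not ${\rm ns}$-equivalent.
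\end{remark}

\section{The quantum and approximately quantum types}\label{s_q}

We use three facts about linear systems over $\bb Z_2$. In the game of such a system, one player is asked for a solution of a given equation and the other for the value of a variable occurring in it, and the answers must agree.
\begin{itemize}
\item[(a)] Let $G$ be a connected non-planar graph with a label $b_v\in\bb Z_2$ at each vertex. Then the system $\sum_{e\ni v}z_e=b_v$ has a finite dimensional operator solution \cite{ark,prss}. That is, there are selfadjoint unitary matrices $Z_e$ such that those at each vertex $v$ commute and have product $(-1)^{b_v}I$.
\item[(b)] Some linear system game has a perfect ${\rm qa}$-strategy but no perfect ${\rm q}$-strategy \cite{slofstra}.
\item[(c)] Some linear system game has a perfect ${\rm qc}$-strategy but no perfect ${\rm qa}$-strategy \cite[Theorem 1.2]{gyz}; see also \cite{alt}.
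\end{itemize}
The constructions below follow those of \cite{amrssv,cfi,roberson}. Throughout, $X$ and $Y$ are singletons, so that a game $E$ is a bipartite graph with sides $A$ and $B$.

\begin{lemma}\label{l_linear}
For every linear system over $\bb Z_2$ there are games $E_0$ and $E_1$ such that, for ${\rm t}\in\{{\rm q},{\rm qa},{\rm qc}\}$, they are ${\rm t}$-isomorphic if and only if the game of the system has a perfect ${\rm t}$-strategy.
\end{lemma}

\begin{proof}
Number the equations and the variables by positive integers; as usual, each equation involves some variable. Form a bipartite graph with vertices $(r,\alpha)$, where $\alpha$ solves equation $r$, and $(j,z)$, where $j$ is a variable and $z\in\bb Z_2$. Join them if $j$ occurs in $r$ and $\alpha_j=z$. Let $N$ exceed the number of vertices. For each $r$, add $rN$ new vertices adjacent precisely to the vertices $(r,\cdot)$. For each $j$, add $jN$ new vertices adjacent precisely to the vertices $(j,\cdot)$. Call the result $E_1$, and obtain $E_0$ in the same way from the homogeneous system. The corresponding sides have equal sizes.

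Consider a strategy given by POVM's $(P^r_\gamma)$ and $(Q^j_z)$, where we may assume that $\gamma$ runs over the solutions of equation $r$. The operators $P^r_{\alpha+\alpha'}$ and $Q^j_{z+z'}$ form block diagonal quantum magic squares, which we extend by the identity on the new vertices. The resulting matrix depends continuously on the correlation of the strategy, and it is an isomorphism when that correlation is perfect. This proves one implication for all three types.

Conversely, an isomorphism preserves degrees by Lemma \ref{l_carry}, and hence preserves the labels $r$ and $j$. Applied to the vertices $(r,0)$ and $(j,0)$ of $E_0$, it yields a perfect strategy of the same type.
\end{proof}

By (b), there are ${\rm qa}$-isomorphic games that are not ${\rm q}$-isomorphic. Since $\omega_{\rm q}=\omega_{\rm qa}$, the implication (iii)$\Rightarrow$(i) of Theorem \ref{th_main} fails for ${\rm t}={\rm q}$.

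It remains to show that condition (iv) has no analogue for these two types. For finite dimensional quantum isomorphism of graphs, recursively enumerable test classes were ruled out in \cite{kksz}. The next theorem concerns arbitrary classes.

\begin{theorem}\label{th_nogo}
Let ${\rm t}\in\{{\rm q},{\rm qa}\}$. There is no class $\cl P$ of quadruples of partitions such that games $E_0,E_1\subseteq X\times Y\times A\times B$ are ${\rm t}$-isomorphic precisely when $\hom(F,1_{E_0})=\hom(F,1_{E_1})$ for all $F\in\cl P$.
\end{theorem}

\begin{proof}
Suppose that $\cl P$ is such a class, and let $F\in\cl P$. The partitions corresponding to $A$ and $B$ define a bipartite multigraph $\bar F$. When $X$ and $Y$ are singletons, $\hom(F,1_E)$ counts the side-preserving homomorphisms $\bar F\to E$.

We claim that $\bar F$ is planar. Otherwise, let $G$ be the simple graph underlying a non-planar component. For a labelling $b$ of its vertices, let $G_b$ have vertices $(v,\alpha)$, where $\alpha$ solves the equation at $v$ in (a). Join $(v,\alpha)$ and $(v',\alpha')$ if $e=vv'$ is an edge and $\alpha_e=\alpha'_e$. This graph is bipartite. Choose $b$ with $\sum_vb_v=1$. Measuring an operator solution and its transpose on a maximally entangled vector produces solutions of the equations at $v$ and $v'$ that agree on a common edge. Translating by these solutions, as in Lemma \ref{l_linear}, shows that $G_0$ and $G_b$ are ${\rm q}$-isomorphic.

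The lifts to $G_b$ of a side-preserving homomorphism $\psi:\bar F\to G$ are the solutions of a linear system, and the lifts to $G_0$ are the solutions of the corresponding homogeneous system. So $\psi$ has at least as many lifts to $G_0$ as to $G_b$. Choose $\psi$ to be the identity on the vertices of $G$ and to map the other components onto an edge. It has a lift to $G_0$. It has none to $G_b$, since adding all the equations gives $0=1$. Thus $F$ distinguishes two ${\rm t}$-isomorphic games, a contradiction.

Draw $\bar F$ on the sphere, and cut each edge at its midpoint, so that each vertex becomes a star. The stars of the $B$-vertices do not separate the sphere. We may therefore join the stars of the $A$-vertices into a tree, by arcs that meet the drawing only at their ends. The boundary of a thin neighbourhood of this tree is a simple closed curve. It crosses every edge once and separates the $A$-vertices from the $B$-vertices. If the edges are numbered along this curve, both partitions become non-crossing.

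By Theorem \ref{th_count}, ${\rm qc}$-isomorphic games with singleton sets $X$ and $Y$ therefore have the same counts over $\cl P$, and so are ${\rm t}$-isomorphic. By Lemma \ref{l_linear}, this contradicts (b) if ${\rm t}={\rm q}$, and (c) if ${\rm t}={\rm qa}$.
\end{proof}

\end{document}
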